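\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf The Marcinkiewicz--Zygmund Theorem for Generalized Laplacians
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 26B05; Secondary 31B25, 42B25.
\endgraf\emph{Key words and phrases.} Generalized Laplacian, Riemann derivative, ball average, approximate differentiability, Bernstein--Walsh inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
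{\small {\bf Abstract}\quad
Let $\ell\in\N$ and let $\Delta_{\ell,r}f$ be the central difference quotient of order $2\ell$ formed from the averages of $f$ over concentric balls of $\R^n$. For $\ell=1$ this is the Blaschke--Privalov quotient. This article determines what remains, for these quotients, of the theorem of Marcinkiewicz and Zygmund that a bounded symmetric difference quotient converges almost everywhere. If $\Delta_{\ell,r}f(x)$ stays bounded as $r\to0$ at each point of a measurable set $E$, then, almost everywhere on $E$, the function $f$ is approximately differentiable of order $2\ell$ and the quotient is Ces\`aro summable of every positive order to the approximate value of $\Delta^\ell f$. The classical conclusion itself is false in every dimension $n\ge2$: there is a function of class $C^{2\ell-1,\alpha}$ for all $\alpha<1$ whose quotients are bounded but divergent at almost every point.}
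\end{minipage}
\end{center}

\section{Introduction}\label{s1}

The passage from symmetric to ordinary derivatives is a basic tool in the theory of trigonometric series. Its central result is due to Marcinkiewicz and Zygmund \cite{mz}. If $f$ is measurable on $\R$ and the Riemann quotient
\begin{equation}\label{riem}
\frac1{r^{k}}\sum_{j=0}^k(-1)^{k-j}\binom kj f\Big(x+\Big(j-\frac k2\Big)r\Big)
\end{equation}
stays bounded as $r\to0$ at each point $x$ of a set $E$, then, almost everywhere on $E$, $f$ has a Peano derivative of order $k$ and \eqref{riem} converges to it. Nothing is assumed at the points outside $E$, and $E$ may be nowhere dense. Later, Weiss \cite{we} proved an $L^p$ version, and Ash \cite{ash} treated general linear difference quotients.

The known extensions to $\R^n$ keep the differences and require them to be small for all increments, either uniformly or in an $L^p$ mean; see Stein and Zygmund \cite{sz}, Stein \cite[Chapter VIII]{st} and Ash and Catoiu \cite{ac}. However, the symmetric derivative that arises in the spherical summation of multiple trigonometric series is a different one (see \cite{sh,bo96}). It is the generalized Laplacian of Blaschke \cite{bl} and Privalov \cite{pr}, that is, the limit of
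$$2(n+2)\,\frac{B_rf(x)-f(x)}{r^2},\qquad\text{where}\quad B_rf(x):=\frac1{|B(x,r)|}\int_{B(x,r)}f(y)\,dy .$$
Here the differences are averaged \emph{with their signs}, so a bound for this quotient gives no control of the oscillation of $f$ around $x$.

In the theory of function spaces, signed averages are known to be sufficient. Wheeden \cite{wh} and Alabern, Mateu and Verdera \cite{amv} characterized Sobolev spaces in terms of $f-B_rf$. Dai, Gogatishvili, Yang and Yuan \cite{dgyy} did so for Besov and Triebel--Lizorkin spaces of any positive order, using the combinations of averages studied by Dai and Ditzian \cite{dd}. These are norm estimates. Their proofs invert Fourier multipliers, and hence need the hypothesis at almost every point of $\R^n$. They do not apply when it is only known on a measurable set.

This leaves the following question: \emph{does the theorem of Marcinkiewicz and Zygmund hold for the generalized Laplacian and its higher order analogues?} We have found no answer to it in the literature, although we do not know of a place where it is recorded as a formal conjecture. We answer it here in all dimensions and for all orders.

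To state the results, we first fix some notation. Let $\ell\in\N:=\{1,2,\ldots\}$ and let $f\in L^1_{\rm loc}(\R^n)$ be real-valued and defined everywhere. Put $B_0f:=f$ and, for $r\in(0,\infty)$,
\begin{equation}\label{def}
\Delta_{\ell,r}f(x):=\frac{1}{(2\ell)!\,a_\ell\, r^{2\ell}}\sum_{j=-\ell}^{\ell}(-1)^{\ell-j}\binom{2\ell}{\ell-j}B_{|j|r}f(x)
=:\frac1{r^{2\ell}}\sum_{j=0}^\ell c_jB_{jr}f(x),
\end{equation}
where $a_\ell:=n/[(n+2\ell)\Delta^\ell(|y|^{2\ell})]$. All $c_j$ are non-zero, and
\begin{equation}\label{mom}
\sum_{j=1}^\ell c_jj^{2\ell}=\frac1{a_\ell}.
\end{equation}
By Pizzetti's formula, $\Delta_{\ell,r}f\to\Delta^\ell f$ as $r\to0$ when $f$ is smooth. The numerator in \eqref{def} is a constant multiple of the difference $f-B_{\ell,r}f$ of \cite{dd,dgyy}, and $\Delta_{1,r}f$ is the Blaschke--Privalov quotient.

We write $\Delta^S_{\ell,r}$ for the quotient obtained by using averages over spheres in \eqref{def}, with $a_\ell$ replaced by $1/\Delta^\ell(|y|^{2\ell})$. When $n=1$, $\Delta^S_{\ell,r}f$ is exactly \eqref{riem} with $k=2\ell$.

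\begin{definition}\label{d1}
Let $k\in\N$ and $x\in\R^n$.

(i) A function $f$ is \emph{approximately differentiable of order $k$} at $x$ if there is a polynomial $P$ of degree at most $k$ such that $|f(y)-P(y)|/|y-x|^k$ has approximate limit $0$ as $y\to x$. This polynomial is unique. When $k=2\ell$, we put $\Delta^\ell_{\ap}f(x):=\Delta^\ell P$.

(ii) It is \emph{$L^1$-differentiable of order $k$} at $x$ if $B_r(|f-P|)(x)=o(r^k)$ as $r\to0$ for some polynomial $P$ of degree at most $k$.
\end{definition}

Our first result describes the part of the classical theorem that survives.

\begin{theorem}\label{t1}
Let $n,\ell\in\N$, $f\in L^1_{\rm loc}(\R^n)$ and let $E\subset\R^n$ be measurable. Assume that
\begin{equation}\label{hyp}
\limsup_{r\to0}|\Delta_{\ell,r}f(x)|<\infty\quad\text{for all } x\in E .
\end{equation}
Then the following hold for almost every $x\in E$.

{\rm(i)} The function $f$ is approximately differentiable of order $2\ell$ at $x$.

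{\rm(ii)} For every $h\in L^1(0,1)$ with $\int_0^1h=1$,
$$\lim_{t\to0}\int_0^1\Delta_{\ell,tr}f(x)\,h(r)\,dr=\Delta^\ell_{\ap}f(x).$$
\end{theorem}

The second result shows that the rest of it fails as soon as $n\ge2$.

\begin{theorem}\label{t2}
Let $n\ge2$ and $\ell\in\N$. There is a periodic function $f$, belonging to $C^{2\ell-1,\alpha}(\R^n)$ for every $\alpha\in(0,1)$, such that, for almost every $x\in\R^n$,
\begin{equation}\label{div}
-\infty<\liminf_{r\to0}\Delta_{\ell,r}f(x)<\limsup_{r\to0}\Delta_{\ell,r}f(x)<\infty .
\end{equation}
The same statement holds with $\Delta_{\ell,r}$ replaced by $\Delta^S_{\ell,r}$.
\end{theorem}

\begin{remark}
(i) Taking $h(r)=\delta(1-r)^{\delta-1}$ in Theorem \ref{t1}(ii) gives Ces\`aro summability of every order $\delta>0$. By Theorem \ref{t2}, the order $\delta=0$ cannot be reached when $n\ge2$.

(ii) If a continuous $f$ is $L^1$-differentiable of order $2\ell$ at $x$, then $\Delta_{\ell,r}f(x)$ converges. Thus the function in Theorem \ref{t2} is almost nowhere $L^1$-differentiable of order $2\ell$, and the word ``approximately'' in Theorem \ref{t1}(i) cannot be replaced by ``in $L^1$''. The regularity in Theorem \ref{t2} is close to optimal, since functions in $W^{2\ell,1}_{\rm loc}(\R^n)$ are $L^1$-differentiable of order $2\ell$ almost everywhere \cite{cz}.

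(iii) Theorem \ref{t1} identifies the generalized Laplacian: almost everywhere on the set where it exists and is finite, it equals $\Delta_{\ap}f$. In particular, if $f_1=f_2$ on a measurable set and both functions have finite generalized Laplacians there, then these agree almost everywhere on that set.
\end{remark}

Theorem \ref{t1} is proved in Section \ref{s2}. Following \cite{dd,dgyy}, we regard the numerator of \eqref{def} as a Fourier multiplier. We do not invert it. Instead, we superpose its dilations to obtain band-limited functions which are bounded on $E$. A Bernstein--Walsh inequality at almost every point of $E$ then controls these functions in complex neighbourhoods, and this is enough to bound a derivative of the Poisson integral of $f$ in cones. From there on we follow the method of Stein and Zygmund \cite{sz}.

Theorem \ref{t2} is proved in Section \ref{s3}. Spherical averages propagate like waves. We place in a thin slab many waves which are small near the slab and focus far from it, at different radii for different points. Quadratic exponential sums serve as the focusing profiles, as in the counterexamples for the Schr\"odinger maximal function (see, for example, \cite{bo16}).

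We close with some conventions. The letter $C$ denotes a positive constant which may change from one occurrence to the next, and $\omega_n:=|B(0,1)|$. We put $\phi_t:=t^{-n}\phi(\cdot/t)$ and identify a radial function with its profile. Periodic means $2\pi$-periodic in each variable. For a periodic distribution $F$, we write $a(t|D|)F(y):=\sum_{m\in\Z^n}a(t|m|)\widehat F(m)e^{im\cdot y}$.

\section{Proof of Theorem \ref{t1}}\label{s2}

We need several lemmas. The first is a consequence of classical potential theory.

\begin{lemma}\label{l1}
Let $K\subset[-1,1]$ be compact. For almost every $x\in K$ there is a constant $A$ such that, for every $N\ge0$, every trigonometric polynomial $G$ of degree at most $N$ and every $z\in\C$,
\begin{equation}\label{bw1}
|G(z)|\le e^{AN|z-x|}\max_K|G| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|K|>0$. Let $c>0$ be the logarithmic capacity of $\{e^{i\theta}:\theta\in K\}$ and let $\sigma$ be its equilibrium measure, regarded as a measure on $K$. By Frostman's theorem, the function
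$$g(w):=\int\log|w-e^{i\theta}|\,d\sigma(\theta)-\log c$$
is non-negative, and $g(e^{ix})=0$ for almost every $x\in K$. By Bernstein's lemma, $|p(w)|\le e^{Mg(w)}\max_{\theta\in K}|p(e^{i\theta})|$ for every algebraic polynomial $p$ of degree at most $M$; see \cite[Theorems 3.3.4 and 5.5.7]{ra}.

We may take $N$ to be an integer. Writing $G(z)=e^{-iNz}p(e^{iz})$ with $\deg p\le2N$, we obtain $|G(z)|\le e^{2NW(z)}\max_K|G|$, where
$$W(x+iy):=g(e^{ix-y})+\frac y2=\frac12\int\log\big[2\cosh y-2\cos(x-\theta)\big]\,d\sigma(\theta)-\log c .$$
The function $W$ is even in $y$ and increasing in $|y|$. It is non-negative and harmonic for $y>0$, and
$$\partial_yW(x+iy)=\frac12\int\frac{\sinh y}{\cosh y-\cos(x-\theta)}\,d\sigma(\theta).$$
This is a Poisson integral of $\sigma$, so it is bounded in $y>0$ for almost every $x$. Also, $W(x+iy)$ decreases to $W(x)$ as $y\downarrow0$. Hence, for almost every $x\in K$, there is $A_0$ such that $W(x+iy)\le A_0y$ for all $y>0$.

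For such an $x$ and for $d:=|z-x|>0$, monotonicity and Harnack's inequality give
$$W(z)\le W(\operatorname{Re}z+id)\le CW(x+id)\le CA_0d .$$
This proves \eqref{bw1}.
\end{proof}

We pass to $\R^n$ one variable at a time, as in the theory of separately analytic functions \cite{si}. It is essential that the exceptional set does not depend on the degree.

\begin{lemma}\label{l2}
Let $K\subset[-1,1]^n$ be compact. For almost every $x\in K$ there is a constant $A\ge1$ with the following property. If $t>0$ and $G$ is a trigonometric polynomial with spectrum in $\{|m|\le2/t\}$, then, for all $y\in\R^n$ and all multi-indices $\beta$,
\begin{equation}\label{bw}
t^{|\beta|}|\partial^\beta G(y)|\le C_\beta\, e^{A|y-x|/t}\max_K|G| ,
\end{equation}
where $C_\beta$ depends only on $\beta$, $n$ and $A$.
\end{lemma}

\begin{proof}
For a compact set $L\subset[-1,1]^n$, a point $x\in L$ and $i\in\{1,\ldots,n\}$, let
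$$L^i_x:=\{\theta:\ (x_1,\ldots,x_{i-1},\theta,x_{i+1},\ldots,x_n)\in L\}.$$
For $A\in\N$, let $L^{i,A}$ be the set of those $x\in L$ for which \eqref{bw1} holds for all $N$, $G$ and $z$, with the set $L^i_x$, the point $x_i$ and the constant $A$. For fixed $G$, the function $x\mapsto\max_{L^i_x}|G|$ is upper semicontinuous on $L$. Therefore $L^{i,A}$ is compact. By Lemma \ref{l1} and Fubini's theorem, $\bigcup_AL^{i,A}$ has full measure in $L$.

Given $A_1,\ldots,A_n\in\N$, put $K_0:=K$ and $K_i:=K_{i-1}^{\,i,A_i}$. The countably many sets $K_n$ obtained in this way cover almost all of $K$. Let $G$ have degree at most $N$ in each variable. We claim that, for $x\in K_i$ and $z_1,\ldots,z_i\in\C$,
$$|G(z_1,\ldots,z_i,x_{i+1},\ldots,x_n)|\le\exp\Big(N\sum_{j\le i}A_j|z_j-x_j|\Big)\max_K|G| .$$
This is trivial for $i=0$. To pass from $i-1$ to $i$, apply \eqref{bw1} to the polynomial $\zeta\mapsto G(z_1,\ldots,z_{i-1},\zeta,x_{i+1},\ldots,x_n)$. Its values for $\zeta\in(K_{i-1})^i_x$ are bounded by the claim for $i-1$, used at the point $(x_1,\ldots,x_{i-1},\zeta,x_{i+1},\ldots,x_n)\in K_{i-1}$.

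Now take $i=n$ and $N=2/t$, and apply Cauchy's estimates on the polydisc of radius $t$ centered at $y$. This gives \eqref{bw}.
\end{proof}

The next lemma converts the hypothesis into bounds for convolutions.

\begin{lemma}\label{l3}
Let $f$ be periodic and locally integrable. Let $\phi$ be a radial $C^1$ function which tends to $0$ at infinity and satisfies
$$\int_{\R^n}\phi=0,\qquad \|\phi\|_*:=\sup_{r>0}(1+r)^{n+2\ell+2}|\phi'(r)|<\infty .$$
Put $H_\phi(r):=-\omega_nr^{n+2\ell}\phi'(r)$. Then $\|H_\phi\|_{L^1(0,\infty)}\le C\|\phi\|_*$ and, for all $x\in\R^n$ and $t>0$,
\begin{equation}\label{mix}
\sum_{j=1}^\ell c_j\,\phi_{jt}*f(x)=t^{2\ell}\int_0^\infty H_\phi(r)\,\Delta_{\ell,tr}f(x)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
The bound for $H_\phi$ is immediate. Let $w(r):=-\omega_nr^n\phi'(r)$. Since $\phi(y)=-\int_{|y|}^\infty\phi'(r)\,dr$, we have
$$\phi_t*f(x)=\int_0^\infty w(r)B_{tr}f(x)\,dr,\qquad \int_0^\infty w=\int_{\R^n}\phi=0 .$$
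Fubini's theorem applies here because $B_r(|f|)(x)\le C(1+r^{-n})$. Multiply the first formula, with $jt$ in place of $t$, by $c_j$ and sum over $j\in\{1,\ldots,\ell\}$. Adding $c_0f(x)\int w=0$ yields \eqref{mix}.
\end{proof}

We also use three classical theorems. The first two are due to Calder\'on \cite{ca} and Stein \cite{st61}, respectively; see \cite[Chapter VII, Theorems 3 and 5]{st}. The third is Wiener's Tauberian theorem \cite{wi} on the multiplicative group $(0,\infty)$.

\begin{lemma}\label{l4}
Let $v(y,t)$ and $w(y,t)$ be harmonic in $\R^n\times(0,\infty)$ and let $K\subset\R^n$ be measurable.

{\rm(i)} If, for each $x\in K$, $v$ is bounded in some truncated cone $\{|y-x|<at,\ t<1\}$ with $a=a(x)>0$, then $v$ has a finite nontangential limit at almost every point of $K$.

{\rm(ii)} If $\partial_t^{|\beta|}w=\partial_y^\beta v$ for some multi-index $\beta$ and $v$ has finite nontangential limits on $K$, then $w$ has a finite nontangential limit at almost every point of $K$.
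\end{lemma}

\begin{lemma}\label{l5}
Let $q\in L^\infty(0,\infty)$, and let $H\in L^1(0,\infty)$ satisfy $\int_0^\infty H(r)r^{i\tau}\,dr\ne0$ for all $\tau\in\R$. If $\int_0^\infty H(r)q(tr)\,dr\to\Lambda\int_0^\infty H$ as $t\to0$, then the same holds with any $h\in L^1(0,\infty)$ in place of $H$.
\end{lemma}

We now turn to the theorem.

\begin{proof}[Proof of Theorem \ref{t1}]
The statement is local, so we may assume that $E\subset[-1,1]^n$ and that $f$ is periodic. For fixed $x$, the quotient $\Delta_{\ell,r}f(x)$ is continuous in $r>0$ and bounded on $[r_0,\infty)$ for each $r_0>0$. Hence, by \eqref{hyp}, $E$ is, up to a null set, a countable union of compact sets $K$ such that
\begin{equation}\label{unif}
\sup_{x\in K}\ \sup_{r>0}|\Delta_{\ell,r}f(x)|<\infty .
\end{equation}
It suffices to prove (i) and (ii) almost everywhere on one such $K$. Let
$$u(y,t):=e^{-t|D|}f(y),\qquad F:=(-\Delta)^\ell f,\qquad v:=\partial_t^{2\ell}u=e^{-t|D|}F .$$
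In Steps 1 and 2, $x\in K$ is a fixed point as in Lemma \ref{l2}. The constants may depend on $x$, $K$ and $f$, but not on $y$ or $t$.

\smallskip
\emph{Step 1. Frequency localized estimates.} Let $L:=n+2\ell+2$. We first show that, for every $a\in C^\infty(\R)$ supported in $[1/2,2]$,
\begin{equation}\label{ann}
|a(t|D|)F(y)|\le C\|a\|_{C^L}\,e^{A|y-x|/t},\qquad y\in\R^n,\ t>0 .
\end{equation}

For $k\in\{0,\ldots,\ell-1\}$, let $a^{(k)}(s):=s^{-2k}a(s)$ and
$$G_k:=\sum_{j=1}^\ell c_j\,a^{(k)}(jt|D|)f .$$
The function $\phi$ with $\widehat\phi(\xi)=a^{(k)}(|\xi|)$ has integral zero and satisfies $\|\phi\|_*\le C\|a\|_{C^L}$. By Lemma \ref{l3} and \eqref{unif}, $\max_K|G_k|\le C\|a\|_{C^L}t^{2\ell}$. The spectrum of $G_k$ lies in $\{|m|\le2/t\}$. Thus Lemma \ref{l2} gives
$$\Big|\sum_{j=1}^\ell c_jj^{-2k}a(jt|D|)f(y)\Big|=\big|(-t^2\Delta)^kG_k(y)\big|\le C\|a\|_{C^L}\,t^{2\ell}e^{A|y-x|/t}.$$
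The matrix $(c_jj^{-2k})_{k,j}$ is a Vandermonde matrix times an invertible diagonal matrix. Hence $a(t|D|)f(y)$ satisfies the same bound. Applying this to $s^{2\ell}a(s)$ in place of $a(s)$ proves \eqref{ann}.

To treat low frequencies, fix an even $\chi\in C^\infty(\R)$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
$$b(s):=a_\ell\sum_{j=1}^\ell c_jj^{2\ell}\chi(js).$$
By \eqref{mom}, $b=1$ on $[0,1/\ell]$; also, $b=0$ on $[2,\infty)$. For the function $\phi$ with $\widehat\phi(\xi)=|\xi|^{2\ell}\chi(|\xi|)$, the left-hand side of \eqref{mix} is $a_\ell^{-1}t^{2\ell}\,b(t|D|)F$. Therefore $b(t|D|)F$ is bounded on $K$ uniformly in $t$, and Lemma \ref{l2} gives
\begin{equation}\label{low}
|b(t|D|)F(y)|\le Ce^{A|y-x|/t},\qquad y\in\R^n,\ t>0 .
\end{equation}

\smallskip
\emph{Step 2. Boundedness in a cone.} For $i\in\Z$ and $s\ge0$, let
$$d_i(s):=[\chi(s)-\chi(2s)]\,\big[e^{-2^is}-b(2^is)\big].$$
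These functions are supported in $[1/2,2]$, and $e^{-s}=b(s)+\sum_{i\in\Z}d_i(2^{-i}s)$ for all $s\ge0$. Since $e^{-s}-b(s)$ is smooth and vanishes at $0$, we have
$$\|d_i\|_{C^L}\le C2^i\quad(i\le1),\qquad \|d_i\|_{C^L}\le C2^{iL}e^{-2^{i-1}}\quad(i\ge2).$$
The Fourier series of $v(\cdot,t)$ converges absolutely, so we may split it accordingly. If $|y-x|\le t/(4A)$, then \eqref{ann} and \eqref{low} yield
$$|v(y,t)|\le|b(t|D|)F(y)|+\sum_{i\in\Z}|d_i(2^{-i}t|D|)F(y)|\le C+C\sum_{i\in\Z}\|d_i\|_{C^L}\,e^{2^{i-2}}\le C .$$

This holds for almost every $x\in K$. By Lemma \ref{l4}(i), $v$ has finite nontangential limits almost everywhere on $K$. If $w=\partial_t^{j}\partial_y^\beta u$ with $j+|\beta|=2\ell$, then $\partial_t^{|\beta|}w=\partial_y^\beta v$. By Lemma \ref{l4}(ii), every derivative of $u$ of order $2\ell$ therefore has finite nontangential limits almost everywhere on $K$.

\smallskip
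\emph{Step 3. Proof of {\rm(i)}.} Let $\Gamma(x):=\{(y,t):|y-x|<2t\}$. By Egorov's theorem, almost all of $K$ is covered by countably many compact sets $K'\subset K$ with two properties. First, $u(x,t)\to f(x)$ as $t\to0$ for all $x\in K'$. Second, the derivatives of $u$ of order $2\ell$ converge in $\Gamma(x)$ as $t\to0$, uniformly in $x\in K'$.

The cone $\Gamma(x)$ is convex, so the derivatives of lower order also extend continuously to its vertex. By Taylor's formula, for each $x\in K'$ there is a polynomial $P_x$ on $\R^{n+1}$ of degree at most $2\ell$ such that
$$|\partial^\gamma(u-P_x)(y,t)|\le\varepsilon(t)\,t^{2\ell-|\gamma|},\qquad (y,t)\in\Gamma(x),\ |\gamma|\le2\ell .$$
Here $\varepsilon(t)\to0$ as $t\to0$, independently of $x$. In particular, $P_x(x,0)=f(x)$.

Let $x,x'\in K'$ and $d:=|x-x'|>0$. The point $(x,d)$ lies in $\Gamma(x)\cap\Gamma(x')$. Hence $|\partial^\gamma(P_x-P_{x'})(x,d)|\le2\varepsilon(d)d^{2\ell-|\gamma|}$ for $|\gamma|\le2\ell$. Expanding the polynomial $P_x-P_{x'}$ about this point, we get
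$$|\partial^\gamma(P_x-P_{x'})(x,0)|\le C\varepsilon(d)\,d^{2\ell-|\gamma|}.$$
By Whitney's extension theorem \cite{wy}, there is $g\in C^{2\ell}(\R^n)$ whose Taylor polynomial at each $x\in K'$ is $P_x(\cdot,0)$. Thus $g=f$ on $K'$. At every density point $x\in K'$, (i) holds and
\begin{equation}\label{lim}
\Delta^\ell_{\ap}f(x)=\Delta^\ell g(x)=\lim_{t\to0}\Delta_y^\ell u(x,t).
\end{equation}

\smallskip
\emph{Step 4. Proof of {\rm(ii)}.} Let $x\in K$ satisfy \eqref{lim}. Let $p(y):=C_n(1+|y|^2)^{-(n+1)/2}$ be the Poisson kernel, and apply Lemma \ref{l3} to $\phi:=\Delta^\ell p$. Since $\phi_t*f=t^{2\ell}\Delta_y^\ell u(\cdot,t)$, it follows from \eqref{mix}, \eqref{mom} and \eqref{lim} that
\begin{equation}\label{taub}
\int_0^\infty H_\phi(r)\Delta_{\ell,tr}f(x)\,dr=\sum_{j=1}^\ell c_jj^{2\ell}\Delta_y^\ell u(x,jt)\longrightarrow\frac{\Delta^\ell_{\ap}f(x)}{a_\ell}
\end{equation}
as $t\to0$. For $\tau\in\R$ and $z:=2\ell+i\tau$, integration by parts gives
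\begin{align*}
\int_0^\infty H_\phi(r)r^{i\tau}\,dr&=\frac{n+z}n\int_{\R^n}|y|^z\Delta^\ell p(y)\,dy\\
&=\frac{n+z}n\prod_{k=0}^{\ell-1}(z-2k)(z+n-2-2k)\int_{\R^n}|y|^{i\tau}p(y)\,dy .
\end{align*}
The last integral equals $\Gamma(\frac{n+i\tau}2)\Gamma(\frac{1-i\tau}2)/[\Gamma(\frac n2)\Gamma(\frac12)]$, where $\Gamma$ now denotes Euler's function. The linear factors have positive real parts. Hence the whole expression never vanishes, and at $\tau=0$ it equals $1/a_\ell$. By \eqref{unif}, \eqref{taub} and Lemma \ref{l5}, we obtain (ii). This completes the proof of Theorem \ref{t1}.
\end{proof}

\section{Proof of Theorem \ref{t2} and Further Remarks}\label{s3}

In this section $n\ge2$. We treat balls and spheres together. Let $M_\rho$ be the average over the ball, or over the sphere, of radius $\rho$. We write the corresponding quotient as $\Delta_{\ell,r}=r^{-2\ell}\sum_{j=0}^\ell c_jM_{jr}$, where $M_0$ is the identity and $c_\ell>0$.

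The operator $M_\rho$ has the multiplier $J(\rho|\xi|)$, where $J$ is a normalized Bessel function. There are $\kappa>0$ and $\vartheta\in\R$ such that
\begin{equation}\label{bes}
|J(s)|\le Cs^{-\nu}\quad(s>0),\qquad \lim_{s\to\infty}\big[s^\nu J(s)-\kappa\cos(s-\vartheta)\big]=0 .
\end{equation}
Here $\nu=(n+1)/2$ for balls and $\nu=(n-1)/2$ for spheres.

The following lemma provides the building blocks. The point is that its constants do not depend on the thickness $\delta$ of the slab.

\begin{lemma}\label{l6}
There are constants $c_0',C_0'>0$ such that, for every $\delta\in(0,1/4]$, there is a real periodic $g\in C^\infty(\R^n)$, supported in $\{y:\ y_n\in[0,\delta]+2\pi\Z\}$, with the following properties.

{\rm(i)} If $\dist(x_n,2\pi\Z)\ge2\delta$, then $|M_\rho g(x)|\le C_0'\min\{\rho,1\}^{2\ell}$ for all $\rho>0$.

{\rm(ii)} If $x_n\in[1,2]$, then there are $\rho_+,\rho_-\in[x_n-\delta,x_n]$ such that $\pm M_{\rho_\pm}g(x)\ge c_0'$.
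\end{lemma}

\begin{proof}
For $N\in\N$, let
$$\beta(\theta,s):=\frac1N\sum_{m=1}^N\exp\Big(im\theta+\frac{im^2s}{2N}\Big).$$
Clearly $|\beta|\le1$. If $|\theta|\le1/(4N)$ and $|s|\le1/(2N)$, then every phase is at most $1/2$ in absolute value, so that
\begin{equation}\label{big}
\operatorname{Re}\beta(\theta,s)\ge1/2 .
\end{equation}
By van der Corput's second derivative test (see \cite[Chapter V, \S4]{zy}), $|\beta(\theta,s)|\le CN^{-1/2}$ for all $\theta\in\R$ and $s\in[1/2,5/2]$. We fix $N$ so large that
\begin{equation}\label{small}
\kappa\,\delta^{-\nu}|\beta(\theta,s)|\le\delta^{2\ell}/2,\qquad\theta\in\R,\ s\in[1/2,5/2].
\end{equation}

Choose points $(\theta_k,s_k)\in[0,2\pi]\times[1,2]$, $k\in\{1,\ldots,Q\}$, such that each point of this rectangle is within $1/(4N)$ of one of them in both coordinates. Choose smooth periodic functions $\chi_1,\ldots,\chi_Q:\R\to[0,1]$ with pairwise disjoint supports contained in $[0,\delta']+2\pi\Z$, where $\delta':=\min\{\delta,1/(4N)\}$. We require that $\chi_k=1$ on some non-degenerate interval $I_k\subset[0,\delta']$. For a large $\mu\in\N$, put $\lambda:=N\mu^2$ and
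$$g:=\operatorname{Re}G,\qquad G(y):=\lambda^\nu\sum_{k=1}^Q\chi_k(y_n)\,e^{i\lambda y_n}\,\beta(\mu y_1-\theta_k,s_k).$$
This is where we use $n\ge2$.

We claim that, as $\mu\to\infty$,
\begin{equation}\label{par}
M_\rho G(x)=\frac{\kappa}{2\rho^{\nu}}\sum_\pm\sum_{k=1}^Qe^{i\lambda(x_n\pm\rho)\mp i\vartheta}\chi_k(x_n\pm\rho)\,\beta(\mu x_1-\theta_k,s_k\pm\rho)+o(1),
\end{equation}
uniformly in $x\in\R^n$ and $\rho\in[\delta,\infty)$.

Indeed, expand $\chi_k$ in its Fourier series. The frequencies of $G$ are the vectors $\xi=(\mu m,0,\ldots,0,\lambda+p)$ with $1\le m\le N$ and $p\in\Z$. They satisfy
$$|\xi|\ge\max\{1,|\lambda+p|\}\ge\frac{\lambda}{1+|p|}.$$
By \eqref{bes}, it follows that
\begin{equation}\label{dom}
\lambda^\nu|J(\rho|\xi|)|\le C\rho^{-\nu}(1+|p|)^\nu .
\end{equation}
For fixed $m$ and $p$, we have $|\xi|=\lambda+p+m^2/(2N)+o(1)$. Hence, again by \eqref{bes},
$$\lambda^\nu J(\rho|\xi|)=\frac\kappa{2\rho^{\nu}}\sum_\pm\exp\Big(\pm i\Big[\rho\Big(\lambda+p+\frac{m^2}{2N}\Big)-\vartheta\Big]\Big)+o(1),$$
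uniformly for $\rho$ in compact subsets of $(0,\infty)$. Since both main terms are $O(\rho^{-\nu})$, this is in fact uniform for $\rho\in[\delta,\infty)$. The Fourier coefficients of $\chi_k$ decrease rapidly, so \eqref{dom} allows us to sum over $p$. This proves \eqref{par}.

We now prove (i). If $\rho<\delta$, the ball of radius $\rho$ about $x$ misses the support of $g$, and $M_\rho g(x)=0$. For $\rho\ge\delta$, note that at most one $k$ contributes to \eqref{par} for each choice of sign. If $\rho\in[\delta,1/2]$, then $s_k\pm\rho\in[1/2,5/2]$, and \eqref{small} gives
$$|M_\rho g(x)|\le\delta^{2\ell}/2+o(1)\le\rho^{2\ell}$$
for large $\mu$. If $\rho\ge1/2$, then $|M_\rho g(x)|\le2^\nu\kappa+1$ for large $\mu$. Thus (i) holds.

To prove (ii), choose $k$ such that $|x_n-s_k|\le1/(4N)$ and $\mu x_1$ is within $1/(4N)$ of $\theta_k$ modulo $2\pi$. Let $\mu$ be so large that $\lambda|I_j|>2\pi$ for all $j$. Then there are $\tau_\pm\in I_k$ with $e^{i\lambda\tau_\pm+i\vartheta}=\pm1$. Put $\rho_\pm:=x_n-\tau_\pm$.

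If $\rho$ is either of these radii, then $x_n+\rho\in[1,4]$ lies outside the supports of all $\chi_j$. Moreover, $\chi_k(x_n-\rho)=1$ and $|s_k-\rho|\le1/(2N)$. So only one term remains in \eqref{par}, and \eqref{big} gives
$$\pm M_{\rho_\pm}g(x)\ge\frac\kappa4\,2^{-\nu}-o(1).$$
Thus (ii) holds with $c_0':=2^{-\nu-3}\kappa$ once $\mu$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $k\in\N$, let $g_k$ be given by Lemma \ref{l6} with $\delta=\delta_k:=2^{-k}/(4\ell)$. Choose integers $L_k\ge1$ inductively such that, with $r_k:=\delta_k/(\ell L_k)$,
\begin{equation}\label{sep}
L_{k}^{-1/k}\|g_k\|_{C^{2\ell}}\le2^{-k},\qquad r_{k}L_{k+1}\ge2^{k+1}.
\end{equation}
The sequence $r_k$ decreases to $0$. Put
$$f_k(y):=L_k^{-2\ell}g_k(L_ky),\qquad f:=\sum_{k=1}^\infty f_k .$$
We have $\|f_k\|_{C^{2\ell-1,\alpha}}\le CL_k^{\alpha-1}\|g_k\|_{C^{2\ell}}$. By \eqref{sep}, $f\in C^{2\ell-1,\alpha}(\R^n)$ for every $\alpha\in(0,1)$.

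Almost every $x$ has the following two properties:

(a) there is $k_0$ such that $\dist(L_kx_n,2\pi\Z)\ge2\delta_k$ for all $k\ge k_0$;

(b) $L_kx_n\in[1,2]+2\pi\Z$ for infinitely many $k$.

\noindent Property (a) follows from the Borel--Cantelli lemma. For (b), let $Z$ be the set of those $s\in[0,2\pi]$ for which $L_ks\notin[1,2]+2\pi\Z$ for all $k\ge k_1$. The indicator functions of the sets $\{s:\ L_ks\in[1,2]+2\pi\Z\}$ tend weakly to $1/(2\pi)$, and they vanish on $Z$ for $k\ge k_1$. Hence $|Z|=0$ for every $k_1$.

Fix $x$ satisfying (a) and (b), and let $f^0:=\sum_{k<k_0}f_k$. This function is smooth, so $\Delta_{\ell,r}f^0(x)\to\Delta^\ell f^0(x)$ as $r\to0$. For $k\ge k_0$, we have $f_k(x)=0$ and $\Delta_{\ell,r}f_k(x)=\Delta_{\ell,rL_k}g_k(L_kx)$. The location of the support of $g_k$ and Lemma \ref{l6}(i) give
$$\Delta_{\ell,r}f_k(x)=0\quad(r<r_k),\qquad|\Delta_{\ell,r}f_k(x)|\le C\min\{1,(rL_k)^{-2\ell}\}\quad(r>0).$$

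Let $k>k_0$ and $r\in[r_k,r_{k-1})$. The terms $f_i$ with $k_0\le i<k$ contribute nothing. For $i>k$, \eqref{sep} gives $rL_i\ge r_{i-1}L_i\ge2^i$. Therefore
\begin{equation}\label{main}
\Delta_{\ell,r}f(x)=\Delta_{\ell,r}f^0(x)+\Delta_{\ell,rL_k}g_k(L_kx)+O(2^{-k}).
\end{equation}
In particular, $\Delta_{\ell,r}f(x)$ stays bounded as $r\to0$.

Now let $k>k_0$ be as in (b), and let $x'$ be a translate of $L_kx$ by a period such that $x_n'\in[1,2]$. Let $\rho$ be one of the radii $\rho_\pm$ which Lemma \ref{l6}(ii) provides for $g_k$ at $x'$. Then $\rho\in[3/4,2]$. Hence, by \eqref{sep}, the radius $r:=\rho/(\ell L_k)$ lies in $[r_k,r_{k-1})$.

For $j\le\ell-1$, we have
$$j\rho/\ell\le x_n'-\rho/\ell<x_n'-\delta_k .$$
The distance from $x'$ to the support of $g_k$ is at least $x_n'-\delta_k$. So only the largest radius contributes to the quotient, and
$$\pm\Delta_{\ell,rL_k}g_k(L_kx)=\pm c_\ell(\ell/\rho)^{2\ell}M_\rho g_k(x')\ge c_\ell(\ell/2)^{2\ell}c_0'=:c>0 ,$$
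where the sign is that of $\rho=\rho_\pm$. Letting $k\to\infty$ in \eqref{main}, we conclude that
$$\liminf_{r\to0}\Delta_{\ell,r}f(x)\le\Delta^\ell f^0(x)-c<\Delta^\ell f^0(x)+c\le\limsup_{r\to0}\Delta_{\ell,r}f(x).$$
This proves \eqref{div}, and hence Theorem \ref{t2}.
\end{proof}

We end with two remarks on the hypothesis of Theorem \ref{t1}.

\begin{remark}
For continuous $f$, Theorem \ref{t1} remains true with $\Delta^S_{\ell,r}$ in place of $\Delta_{\ell,r}$, both in \eqref{hyp} and in (ii). Indeed, polar coordinates give
$$\Delta_{\ell,t}f(x)=(n+2\ell)\int_0^1\Delta^S_{\ell,tr}f(x)\,r^{n+2\ell-1}\,dr .$$
Thus the hypothesis for spheres implies \eqref{hyp}, and (i) follows. Next, take $h=1$ in Theorem \ref{t1}(ii). This shows that the average of $\Delta^S_{\ell,tr}f(x)$ against a fixed kernel on $(0,1)$ tends to $\Delta^\ell_{\ap}f(x)$. The Mellin transform of that kernel is
$$\frac{n+2\ell}{(1+i\tau)(n+2\ell+i\tau)},$$
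which never vanishes. Lemma \ref{l5} now gives (ii) for spheres.
\end{remark}

\begin{remark}
A one-sided bound cannot replace \eqref{hyp}, even when $\ell=1$. For every $k\ge2$ and every dyadic cube of side length $2^{-k}$, take the concentric open cube of relative volume $2^{-k}$. Let $f$ be the indicator function of the union $U$ of all these cubes. The complement of $U$ has measure at least $1/2$ in $[0,1]^n$. At each point $x$ of the complement, $f(x)=0$ and $B_rf(x)\ge cr$ for small $r$. Hence $\Delta_{1,r}f(x)\to+\infty$ on a set of positive measure, and the conclusion of Theorem \ref{t1}(ii) fails there.
\end{remark}

\end{document}
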